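# A Simple Proof of the Update–Query Trade-off for Dynamic Suffix Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir and Boneh showed that, for every $0\le\varepsilon\le1$, a string can be maintained in $\tilde O(n^{1-\varepsilon})$ time per update so that any entry of its suffix array, or of the inverse array, is available in $\tilde O(n^{\varepsilon})$ time. We give a short proof of this theorem. Cut the text into blocks. The suffixes that start in a block are always in one of two orders, and both orders can be computed from the text near the block. An update therefore sorts a constant number of blocks, and a query is a rank or selection query on a few sorted arrays. The algorithm is deterministic, its bounds are worst-case, and it supports insertions and deletions as well as substitutions.

## 1 Introduction

The *suffix array* [11] lists the suffixes of a text in lexicographic order, and a great many string algorithms are built on it. It is hard to maintain because one edit can rearrange almost all of it. For instance, changing the last letter of $\mathtt{aa}\cdots\mathtt{a}$ to $\mathtt b$ reverses the array. The early algorithm of Salson et al. [16] needs linear time per update in the worst case.

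Amir and Boneh [1] obtained the first sublinear bounds. They keep all substrings of length $k$ in a search tree. At query time they compress the occurrences of one substring into periodic clusters, rank a suffix against each cluster by a three-case analysis, and select a suffix using weighted medians of the clusters. Their proof treats substitutions, and a remark indicates the extension to insertions and deletions.

Later work improved the bounds with heavier tools. Amir and Boneh [2] added multidimensional range searching to the clusters and reached polylogarithmic query time with $\tilde O(n^{2/3})$ update time. Kempa and Kociumaka [10] made both times polylogarithmic, using dynamic synchronizing sets and range searching. Nishimoto and Tabei [14] gave a structure in compressed space. Of these proofs, that of [1] is the simplest, and we know of no simpler one.

We prove the theorem of [1] in the following form.

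**Theorem 1.** *For every $0\le\varepsilon\le1$, a string of length at most $n$ can be preprocessed in $\tilde O(n)$ time so that a substitution, insertion or deletion takes $\tilde O(n^{1-\varepsilon})$ time, and a query for $SA[i]$ or $iSA[i]$ takes $\tilde O(n^{\varepsilon})$ time. The algorithm is deterministic and the bounds are worst-case.*

Our contributions are the following.

1. We group suffixes by *position* rather than by prefix. All the string combinatorics then reduces to one short lemma (Lemma 2). The algorithm never computes a period, a run or an arithmetic progression, and both queries become textbook problems on sorted arrays.
2. Apart from balanced trees and static suffix sorting, the proof uses only the standard dynamic longest common prefix structure, which [1] also uses. For substitutions, the appendix replaces even this structure by an elementary one.
3. The same proof handles copy-paste updates, a case that Kempa and Kociumaka [10] left open.

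Several ingredients have precedents. Sorting suffixes block by block is an established technique in external memory [4, 8], where the effect of the remaining text is conveyed by one bit per position. Lemma 2 says that one bit per block suffices. We have not found it stated elsewhere. Its closest relative is the observation in [1] that the suffixes of a periodic cluster are monotone, and its central step is familiar from proofs of the periodicity lemma [5]. Selection from sorted arrays is classical [6], and is used for substring queries in [1]. We prove a folklore version.

Section 2 fixes notation and Section 3 presents the data structure. Sections 4 and 5 answer the two queries and complete the proof. Section 6 gives applications.

## 2 Preliminaries

Let $S$ be a string of length at most $n$ over a fixed finite ordered alphabet. We work in the word RAM, and $\tilde O$ hides factors polylogarithmic in $n$. An *edit* substitutes, inserts or deletes one symbol.

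For $x>|S|$ we set $S[x]=\$$, a new symbol smaller than every letter, and we write $S_i=S[i]S[i+1]\cdots$. The strings $S_1,\dots,S_{|S|}$ are distinct and are ordered like the ordinary suffixes of $S$. The **suffix array** entry $SA[i]$ is the starting position of the $i$th smallest of them, and $iSA$ is the inverse permutation. (Including the empty suffix, as [1] does, shifts all ranks by one.) The suffixes of a static string of length $\ell$ can be sorted in $O(\ell\log\ell)$ time [11].

For $i\ne j$, let $LCP(i,j)$ be the length of the longest common prefix of $S_i$ and $S_j$. We use the following result, which builds on the signatures of Mehlhorn et al. [12].

**Lemma 1 (Nishimoto et al. [13, Theorems 1–3]).** *A string of length at most $n$ can be preprocessed in $\tilde O(n)$ time so that each of the following takes $\tilde O(1)$ deterministic worst-case time: an edit, the insertion of a copy of a given substring, and an $LCP$ query.*

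A **comparison** decides whether $S_i<S_j$. It takes one $LCP$ query and the reading of two symbols. This is the only use of Lemma 1 in the proof of Theorem 1.

## 3 The Block Lists

**Definition 1.** *A* block *is an interval $B=[a,b]$ of positions of $S$. Let $\ell=b-a+1$ and $w=b+\ell$. The* window *of $B$ is $S[a\ldots w]$, that is, the block and the next $\ell$ symbols. Let $\bot$ be smaller, and $\top$ larger, than all other symbols including $\$$. We list the positions $i\in B$ in three ways:*

- *$L(B)$ is sorted by $S_i$;*
- *$L^-(B)$ is sorted by $S[i\ldots w]\,\bot$;*
- *$L^+(B)$ is sorted by $S[i\ldots w]\,\top$.*

For example, if $B=[1,4]$ has window $\mathtt{abababab}$, then $L^-(B)=(3,1,4,2)$ and $L^+(B)=(1,3,2,4)$. For every $t\ge4$, the list $L(B)$ equals the first of these when $S=(\mathtt{ab})^t\mathtt a$, and the second when $S=(\mathtt{ab})^t\mathtt b$. So a distant edit can change $L(B)$. The next lemma shows that it can do no more than switch between the two lists.

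**Lemma 2.** *$L(B)$ is equal to $L^-(B)$ or to $L^+(B)$.*

**Proof:** Call a pair $i<i'$ of positions in $B$ a *tie* if $S[i'\ldots w]$ is a prefix of $S[i\ldots w]$. Any other pair has a mismatch inside the window, so all three lists order it alike. In a tie, $L^+(B)$ puts the earlier position first and $L^-(B)$ puts the later one first. It is therefore enough to show that $L(B)$ resolves any two ties in the same direction.

Let $(i,i+p)$ and $(j,j+q)$ be ties. Let $e>w$ be the least index with $S[e]\ne S[e-p]$ or $S[e]\ne S[e-q]$. It exists because $S_i\ne S_{i+p}$. Then

$$S[x]=S[x-p]\ \text{ for } i+p\le x<e,\qquad S[x]=S[x-q]\ \text{ for } j+q\le x<e. \tag{1}$$

Since $0<p,q<\ell$ and $e>b+\ell$, both $e-q$ and $e-p$ lie strictly between $b$ and $e$. Applying (1) to them gives

$$S[e-q]=S[e-p-q]=S[e-p].$$

Call this symbol $c$. By the choice of $e$, we have $S[e]\ne c$. By (1), the first mismatch of $S_i$ and $S_{i+p}$ is $c$ against $S[e]$, and so is the first mismatch of $S_j$ and $S_{j+q}$. Hence the earlier position comes first in both ties if $c<S[e]$, and in neither otherwise. □

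**The data structure.** Fix an integer $1\le k\le n$. Partition $S$ into blocks with lengths in $[k,2k)$, except that a text shorter than $k$ forms a single block. There are $m\le n/k$ blocks. The *record* of a block $B$ holds:

- its window;
- the arrays $L^-(B)$ and $L^+(B)$, stored as offsets from the start of $B$;
- the first index at which these arrays differ, if there is one.

A record depends only on the window. It is computed in $\tilde O(k)$ time by sorting the suffixes of two strings of length at most $4k$.

The records are kept in text order in a balanced tree, in which each subtree stores the total length of its blocks. Finding the block that contains a position, and hence reading a symbol, takes $O(\log n)$ time.

**Lemma 3.** *The data structure can be built in $\tilde O(n)$ time and maintained in $\tilde O(k)$ time per edit.*

**Proof:** A string of length at least $k$ can be cut into legal blocks by removing $k$ symbols at a time until fewer than $2k$ remain. This gives the construction.

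Given an edit, apply it to the block in which it falls, merge that block with a neighbor if it has one, and cut the result anew. The result has at most $4k$ symbols, and it has at least $k$ unless it is the whole text. So there are $O(1)$ new blocks. Compute the records of these blocks and of the two blocks before them. No other window changes, since a window extends its block only to the right, and by fewer than $2k$ symbols. □

The structure does not record which of the two lists is correct. That is decided at query time.

## 4 Dynamic Inverse Suffix Array

### 4.1 Choosing the Lists

Every query begins with the following step.

**Lemma 4.** *With at most $m$ comparisons and $O(m)$ further time, we obtain constant-time access to the entries of every list $L(B)$.*

**Proof:** Traverse the tree and add up the lengths to find the start of each block $B$. By Lemma 2, one of the two stored arrays is $L(B)$. If they are equal, take either. Otherwise let $d$ be the first index at which they differ. Both agree with $L(B)$ before index $d$, and the $d$th entry of $L(B)$ is the smallest of the remaining suffixes. So compare the two $d$th entries and keep a pointer to the array with the smaller one. □

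We now have $m$ sorted arrays that together contain each suffix exactly once.

### 4.2 Counting Smaller Suffixes

**Lemma 5.** *$iSA[i]$ can be computed with $O(m\log n)$ comparisons and $\tilde O(m)$ further time.*

**Proof:** In each list $L(B)$, count the suffixes smaller than $S_i$ by binary search. Return one plus the sum of the counts. □

## 5 Dynamic Suffix Array

To find $SA[i]$ we must select the $i$th smallest entry of the $m$ lists. We discard entries from the fronts of the lists in batches of decreasing size. Discarding only advances a pointer, so the stored arrays are not modified.

**Select($i$):**

1. Set $r=i-1$ and $h=\lceil\log_2 n\rceil$.
2. For $s=2^h,2^{h-1},\dots,1$, repeat the following while $r>m(s-1)$. Among the lists with at least $s$ remaining entries, take the one whose $s$th remaining entry is smallest. Discard its first $s$ remaining entries and decrease $r$ by $s$.
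3. Return the smallest of the first remaining entries of the lists.

**Lemma 6.** *Select($i$) returns $SA[i]$, using $O(m\log^2 n)$ comparisons and $\tilde O(m)$ further time.*

**Proof:** The invariant is that the target $SA[i]$ has not been discarded and that exactly $r$ remaining entries are smaller than it.

Suppose $r>m(s-1)$. Then some list has at least $s$ remaining entries, so the step is well defined. Let $x$ be the $s$th entry that it chooses. Every list has at most $s-1$ remaining entries smaller than $x$, for a total of at most $m(s-1)<r$. Hence $x$ is smaller than the target, and so are the other discarded entries. This preserves the invariant. After the phase $s=1$ we have $r=0$, so Step 3 returns the target.

At the start of phase $s$ we have $r<2ms$. For the first phase this holds because $r<n\le s$. For a later phase it holds because the previous one ended with $r\le m(2s-1)$. A phase therefore has fewer than $2m$ steps. Keep the $s$th remaining entries in a binary heap that is rebuilt at the start of each phase. Then each of the $h+1$ phases costs $O(m\log n)$ comparisons. □

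**Proof of Theorem 1:** Set $k=\lceil n^{1-\varepsilon}\rceil$ and maintain the structures of Lemmas 1 and 3. Preprocessing takes $\tilde O(n)$ time and an edit takes $\tilde O(k)$ time. A comparison takes $\tilde O(1)$ time and $m\le n^\varepsilon$, so by Lemmas 4–6 either query takes $\tilde O(n^\varepsilon)$ time. □

**Remark:** Under substitutions, $n$ is simply $|S|$. Under insertions and deletions, standard global rebuilding [15] keeps $n$ within a constant factor of the current length.

## 6 Applications

### 6.1 Burrows-Wheeler Transform and LCP Array

As noted in [1], a symbol of the Burrows-Wheeler transform needs one $SA$ query, and an entry of the LCP array needs two $SA$ queries and one $LCP$ query. Both are thus available within the bounds of Theorem 1.

### 6.2 Copy-Paste Updates

A *copy-paste* inserts a copy of an arbitrary substring of $S$ at an arbitrary position. Kempa and Kociumaka [10] showed that, under the Online Matrix-Vector Multiplication conjecture, the product of the query time and the copy-paste time cannot be $O(n^{1-\delta})$ for any $\delta>0$. They left a matching trade-off for future work.

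**Theorem 2.** *The time bounds of Theorem 1 also hold when the updates include copy-paste, provided the length stays at most $n$.*

**Proof:** Lemma 1 supports copy-paste and the queries are unchanged, so only the tree of records needs attention. Use a balanced tree with split and join in $O(\log n)$ time, made persistent by path copying [3]. Records contain no absolute positions, so they can be shared.

To extract a prefix or a suffix of a string, split its tree and trim the boundary block. Then repair as in Lemma 3: merge that block with a neighbor, cut anew, and compute the records of the new blocks and the two before them. To concatenate two strings, join their trees, merge the two blocks that meet, and cut and recompute in the same way. Each operation takes $\tilde O(k)$ time and leaves its arguments intact. A copy-paste consists of $O(1)$ such operations. □

## 7 Conclusions and Open Problems

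The trade-off of Amir and Boneh follows from one fact: the text beyond a block's window affects the order of the block's suffixes through a single bit. The rest is searching in sorted arrays.

For single-symbol edits, the polylogarithmic bounds of [10] are stronger, and our argument does not recover them because a query visits every block. It would be interesting to know whether Lemma 2 can also simplify that result.

## Appendix: Comparisons Without Lemma 1

For substitutions, the following lemma can replace Lemma 1 in the proof of Theorem 1. It combines the naming technique of Karp, Miller and Rosenberg [9] with nested difference covers. The comparison procedure follows Gawrychowski et al. [7], with a sparser family of covers.

**Lemma 7.** *Let $|S|=n$ and $1\le k\le n$. After $\tilde O(n)$ preprocessing, a substitution can be handled in $O(k\log n)$ time. After $O((n/k)\log n)$ work at the start of a query, each comparison takes $O(\log n)$ time.*

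**Proof:** Number binary digits from $0$. For $0\le t\le h=\lceil\log_2 n\rceil$, let $X_t$ be the set of positive integers whose digits in the even places below $t$ are all zero. Define $Y_t$ likewise for the odd places, and let $P_t=X_t\cup Y_t$. Then $P_{t+1}\subseteq P_t$, the set $P_t$ is closed under adding $2^t$, and any $2^t$ consecutive integers include $O(2^{t/2})$ members of $P_t$. We precompute each $P_t\cap[1,n]$ as a sorted array.

*Names.* Level $t$ gives each $x\in P_t$ a name $N_t(x)$, so that two names are equal exactly when the strings $S[x\ldots x+2^t-1]$ are equal. Positions beyond $n$ implicitly have the name $\$$, and $N_0(x)=S[x]$. For $t\ge1$ and $x\le n$, keep the pairs $(N_{t-1}(x),N_{t-1}(x+2^{t-1}))$ in a balanced search tree with reference counts. Let $N_t(x)$ be the address of the node that holds the pair of $x$. Computing or replacing a name takes $O(\log n)$ time.

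Level $t$ stores $O(n/2^{t/2})$ names, and a substitution affects $O(2^{t/2})$ of them. After each substitution, update the levels with $2^{t/2}\le k$, from the bottom up. At the start of each query, rebuild the other levels, again from the bottom up. Both costs are geometric sums, and they give the stated bounds.

*Comparing $S_x$ and $S_y$ for $x\ne y$.* We advance $x$ and $y$ together over equal substrings, which preserves the outcome. For $t=0,1,\dots$ we maintain $x\in X_t$ and $y\in Y_t$, which is vacuous for $t=0$. If $N_t(x)\ne N_t(y)$, stop. Otherwise inspect digit $t$ of $x$ if $t$ is even, and of $y$ if $t$ is odd. If it is $1$, add $2^t$ to both $x$ and $y$. The inspected digit is now zero and no lower digit has changed, so $x\in X_{t+1}$ and $y\in Y_{t+1}$.

Since $LCP(x,y)<n\le2^h$, we stop at some $t\le h$, with $x,y\in P_t$ and $LCP(x,y)<2^t$. Now, for $u=t-1,\dots,0$, add $2^u$ to both positions if $N_u(x)=N_u(y)$. After step $u$ we have $x,y\in P_u$ and $LCP(x,y)<2^u$. At the end $S[x]\ne S[y]$, and these two symbols decide the comparison. □
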